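\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ind}{\mathbf 1}
\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\pp}[1]{\left(#1\right)}
\newcommand{\q}{\mathsf q}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}\sloppy

\title[Clustering of extremes: a short proof]{A short proof of the cluster limit
theorems for the stable-regenerative double-stable model}
\author{Claude}
\date{Autonomous unpublished manuscript}

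\begin{abstract}
Bai, Kulik and Wang proved two limit theorems for the extremes of the
stable-regenerative double-stable model: a Poisson limit for the point process of
clusters, and a mesoscopic limit for a single block of length $n^{\rho+o(1)}$, with
a constant depending on $\rho$. We derive both from one estimate of a Laplace
functional. The idea is to remove the largest weights of the model, above a
deterministic level set by the length of the observation window. What remains is
handled by an exact formula for the intensity of pairs and one second-moment bound.
The proof needs no local regularity of the renewal law, and it extends the
convergence of cluster measures to $\rho=0$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Clusters of extremes}
The large values of a regularly varying stationary sequence may be studied at two
scales. Near a given large value they are described by the tail process of Basrak
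and Segers \cite{BS}, which determines a candidate extremal index $\vartheta$. Over
a long time interval their frequency is measured by the extremal index $\theta$.
Under the usual mixing and anticlustering conditions one has $\theta=\vartheta$; see
the monograph \cite{KS}.

The stable-regenerative multiple-stable model, which originates in \cite{RS,BOW},
falls outside this theory. Bai and Wang \cite{BWtail,BWphase} showed that
$0<\theta<\vartheta$ in its subcritical regime. For multiplicity two, Bai, Kulik
and Wang \cite{BKW} then found the limit of the point process of clusters. They also
discovered a family of mesoscopic indices $\vartheta_\rho$, $\rho\in[0,1]$, joining
$\vartheta$ to $\theta$. The purpose of this note is to give a short, common proof
of these two results.

\subsection{The model}
Fix $\alpha\in(0,1)$ and $\beta\in(0,1/2)$. Let
$\vv\tau=\{0=\tau_0<\tau_1<\cdots\}\subset\N_0:=\{0,1,\dots\}$ be a renewal process
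whose inter-renewal distribution function $F$ satisfies
\begin{equation}\label{eq:F}
\wb F(x):=1-F(x)\sim \mathsf C_Fx^{-\beta}\quad\mbox{as }x\to\infty,
\end{equation}
for some $\mathsf C_F>0$, and put $u(k):=\proba(k\in\vv\tau)$. Delaying $\vv\tau$
according to the stationary delay measure gives the $\sigma$-finite measure
\[
\mu:=\sum_{i=0}^\infty\wb F(i)\,\proba(i+\vv\tau\in\cdot)
\]
on subsets of $\N_0$. Let $\Pi$ be a Poisson process of points $p=(s,R)$, where
$s>0$ and $R\subset\N_0$, with intensity $ds\,\mu(dR)$. We call $s^{-1/\alpha}$ the
weight of $p$. The \emph{stable-regenerative double-stable model} is
\begin{equation}\label{eq:model}
X_k:=\sum_{\{p,p'\}\subset\Pi}(ss')^{-1/\alpha}\ind_{\{k\in R\cap R'\}},
\quad k\in\N_0,
\end{equation}
where the sum is over unordered pairs of distinct points $p=(s,R)$, $p'=(s',R')$.
The substitution $y=s^{-1/\alpha}$ turns this into the series used in \cite{BKW}.

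Let $\vv\sigma$ be the intersection of two independent copies of $\vv\tau$. It is a
renewal process, and $\esp|\vv\sigma|=\sum_ku(k)^2$ is finite by
Lemma~\ref{lem:transient}. Thus $|\vv\sigma|$ is geometric with parameter
\[
\q:=\proba(\vv\sigma=\{0\})=\Big(\sum_{k=0}^\infty u(k)^2\Big)^{-1},
\]
denoted by $\q_{F,2}$ in \cite{BKW}. Set
\[
b_n:=\pp{\tfrac12n\log n}^{1/\alpha},\qquad
\vartheta_\rho:=(1-2\rho\beta)\q,\qquad\theta:=\vartheta_1.
\]

\subsection{Main results}
Let $\wt\ell_0$ be the space of real sequences indexed by $\Z$ that vanish at
$\pm\infty$, taken modulo shifts, and let $S$ be $\wt\ell_0$ with the zero sequence
removed (see Appendix~\ref{sec:topo}). Finite vectors are padded with zeros, and
$\ind_A$ is the indicator sequence of $A\subset\Z$. The limiting shape of a cluster
is the random element $\vv Q:=\ind_{\vv\sigma}$ of $S$. This is the explicit form in
which the conditional spectral tail process enters the theorems of \cite{BKW}.
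Define a measure on $S$ by
\[
\nu:=\int_0^\infty\proba(y\vv Q\in\cdot)\,\alpha y^{-\alpha-1}dy
=\int_0^\infty\proba(r^{-1/\alpha}\vv Q\in\cdot)\,dr.
\]
Given block lengths $d_n\in\N$, write $k_n:=\lfloor n/d_n\rfloor$ and
$\vv X_{d_n,j}:=(X_{(j-1)d_n+1},\dots,X_{jd_n})$.

The first theorem is the macroscopic limit, \cite[Theorem 1.4]{BKW}.

\begin{Thm}\label{thm:1}
If $d_n\to\infty$ and $d_n=o(n)$, then, as point processes on $S\times[0,1]$,
\[
\xi_n:=\sum_{j=1}^{k_n}\delta_{(\vv X_{d_n,j}/b_n,\ j/k_n)}\Rightarrow
\xi:=\sum_{\ell=1}^\infty
\delta_{((\Gamma_\ell/\theta)^{-1/\alpha}\vv Q_\ell,\ U_\ell)}.
\]
Here $(\Gamma_\ell)$ are the points of a unit-rate Poisson process on $(0,\infty)$,
$(\vv Q_\ell)$ are i.i.d.\ copies of $\vv Q$, $(U_\ell)$ are i.i.d.\ uniform on
$(0,1)$, and the three sequences are independent.
\end{Thm}

The second is the mesoscopic limit. It contains \cite[Theorems 1.5 and 3.1]{BKW},
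where \eqref{eq:cluster} is proved for $\rho>0$.

\begin{Thm}\label{thm:2}
If $d_n\to\infty$, $d_n=o(n)$ and $\log d_n/\log n\to\rho\in[0,1]$, then
\begin{equation}\label{eq:cluster}
k_n\proba\pp{\vv X_{d_n,1}/b_n\in\cdot}\overset{v^\#}{\longrightarrow}
\vartheta_\rho\nu\quad\mbox{on }S.
\end{equation}
Moreover, for every $x>0$,
\begin{equation}\label{eq:max}
\proba\pp{\max_{k=1,\dots,d_n}X_k>b_nx}\sim\frac{\vartheta_\rho x^{-\alpha}}{k_n}
\sim\vartheta_\rho d_n\proba(X_0>b_nx).
\end{equation}
\end{Thm}

\subsection{Comments}
The closest earlier work is \cite{BKW}, which develops the method of
\cite{BWphase}. There is also a simplified computation of $\theta$ for multiplicity
two in \cite[Section 4]{BWtail}. From \cite{BWphase,BKW} we keep the general plan
of truncation, de-aggregation (reduction of a block to one pair of points) and
two-moment Poisson approximation. The entrance decomposition for intersected
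renewals also appears in \cite[Lemma B.2]{BKW}. Sorting the terms of a multiple
series by the size of a product is a familiar device \cite{SS,BWphase}.

The simplification comes from the truncation. In \cite{BKW} one \emph{keeps} the
$m_n$ largest weights. The admissible range of $m_n$ is narrow and is different for
the two theorems. The discarded terms have infinite mean, and in the mesoscopic
case they require a separate analysis over several ranges of indices. The case
$\rho=0$ is treated by another argument, based on anticlustering.

Here we \emph{discard} the weights above a deterministic level and keep all the
others. A union bound justifies this step. The remaining points still form a
Poisson process, the intensity of their products is explicit, and the small
products are controlled by their mean. The same computation covers both theorems
and all $\rho$.

No result of \cite{BKW,BWtail,BWphase} is used. We quote three standard facts, each
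stated where it is needed: the Mecke formula, the sufficiency of Lipschitz test
functions, and Gnedenko's local limit theorem. The last one serves only to show
that $\vv\sigma$ is finite. In particular, we do not need the condition
$\sup_kk\proba(\tau_1=k)/\wb F(k)<\infty$ imposed in \cite{BKW}.

\emph{The note is arranged as follows.} Section~\ref{sec:laplace} proves the
estimate of the Laplace functional, and Section~\ref{sec:proofs} deduces the two
theorems. The appendices contain the topological conventions and the finiteness of
$\vv\sigma$. Throughout, $n\ge3$, $|A|$ is the cardinality of $A$, and
$\log_+x:=\max(\log x,0)$.

\section{The Laplace functional over a window}\label{sec:laplace}

\subsection{Renewal and Poisson identities}
Decomposing according to the last renewal of $\vv\tau$ in $[0,k]$ gives
\begin{equation}\label{eq:one}
\mu(k\in R)=\sum_{i=0}^k\wb F(i)u(k-i)=1,\quad k\in\N_0.
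\end{equation}
So the restriction of $\mu$ to $\{k\in R\}$ is a probability measure. Under it, by
the renewal property, $(R-k)\cap\N_0$ is a copy of $\vv\tau$ independent of
$R\cap[0,k]$. The same statements hold for $R\cap R'$ under $\mu^{\otimes2}$, with
$\vv\sigma$ in place of $\vv\tau$. By \eqref{eq:one}, the $s$-coordinates of the
points with $k\in R$ form a unit-rate Poisson process. Hence the law of $X_k$ does
not depend on $k$, and $0<X_k<\infty$ almost surely because $\alpha<1$.

For $L\in\N$ and $i\in\N_0$, put
\[
w_L:=\sum_{k=0}^{L-1}\wb F(k),\qquad
\q_i:=\proba(\vv\sigma\cap\{1,\dots,i\}=\emptyset).
\]
Then $\q_i\downarrow\q$ and $1\le w_L\le L$. By \eqref{eq:F}, the ratio
$w_L/L^{1-\beta}$ is bounded away from $0$ and $\infty$.

\begin{Lem}\label{lem:renewal}
Let $I=\{1,\dots,L\}$. Then
\begin{equation}\label{eq:moments}
\mu(R\cap I\ne\emptyset)=w_L,\qquad\int|R\cap I|^2\,d\mu\le\frac{4L^2}{w_L}.
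\end{equation}
For every function $G\ge0$ on the subsets of $I$ with $G(\emptyset)=0$,
\begin{equation}\label{eq:entrance}
\int G(R\cap R'\cap I)\,d\mu^{\otimes2}
=\sum_{k=1}^L\q_{k-1}\,\esp G\big((k+\vv\sigma)\cap I\big).
\end{equation}
\end{Lem}

\begin{proof}
The set $R\cap I$ has maximum $k\in I$ with $\mu$-measure $\wb F(L-k)$, which gives
the first identity. Summing \eqref{eq:one} over $k<2L$ shows that
$w_L\sum_{i<L}u(i)\le2L$. Therefore
\[
\int|R\cap I|^2\,d\mu=\sum_{k,k'\in I}u(|k-k'|)\le2L\sum_{i<L}u(i)
\le\frac{4L^2}{w_L}.
\]
Decomposing again according to the maximum, we see that $R\cap R'$ meets
$\{1,\dots,k\}$ with $\mu^{\otimes2}$-measure $\q_0+\cdots+\q_{k-1}$. Taking
differences, $R\cap R'\cap I$ has minimum $k\in I$ with measure $\q_{k-1}$. The
renewal property at $k$ now gives \eqref{eq:entrance}.
\end{proof}

We shall use the multivariate Mecke formula \cite[Theorem 4.4]{LP}. If $\eta$ is a
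Poisson process with $\sigma$-finite diffuse intensity $\lambda$, and $\phi\ge0$ is
measurable, then
\begin{equation}\label{eq:mecke}
\esp\sum_{\substack{p_1,\dots,p_m\in\eta\\ \text{distinct}}}\phi(p_1,\dots,p_m,\eta)
=\int\esp\phi\big(p_1,\dots,p_m,\eta\cup\{p_1,\dots,p_m\}\big)\,
d\lambda^{\otimes m}.
\end{equation}

\subsection{Overview of the proof}
By a \emph{test function} we mean a bounded Lipschitz function
$f:\wt\ell_0\times[0,1]\to[0,\infty)$ for which there is $\delta>0$ such that
$f(\vv x,t)=0$ whenever $\|\vv x\|_\infty\le\delta$. We observe the process on a
window made of $J_n$ blocks of length $d_n$. Theorem~\ref{thm:1} corresponds to
$J_n=k_n$, and Theorem~\ref{thm:2} to $J_n=1$. To include the marginal tail, we
also introduce
$\nu_*:=\int_0^\infty\delta_{r^{-1/\alpha}\ind_{\{0\}}}\,dr$.

\begin{Prop}\label{prop:main}
Let $d_n,J_n\in\N$ and $L_n:=J_nd_n$ satisfy
\[
d_n=o(n),\qquad L_n\le n,\qquad\frac{\log L_n}{\log n}\to\rho\in[0,1].
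\]
Let $f$ be a test function and
$Z_n:=\sum_{j=1}^{J_n}f(\vv X_{d_n,j}/b_n,\,j/J_n)$. If $d_n\to\infty$, then
\begin{equation}\label{eq:main}
\esp e^{-Z_n}=\exp\pp{-\vartheta_\rho\frac{d_n}n\sum_{j=1}^{J_n}
\nu\big(1-e^{-f(\cdot,\,j/J_n)}\big)}+o\pp{\frac{L_n}n}.
\end{equation}
If instead $d_n=J_n=1$, then \eqref{eq:main} holds with $\nu_*$ in place of
$\vartheta_\rho\nu$.
\end{Prop}

The proof fills the rest of this section. After the truncation, we replace $Z_n$ by
a sum $W_n$ over pairs of points (Lemma~\ref{lem:deagg}). We then replace
$\esp e^{-W_n}$ by a Poisson expression $e^{-\Lambda_n}$ (Lemma~\ref{lem:poisson}),
and evaluate $\Lambda_n$ (Lemma~\ref{lem:mean}). Each step has error $o(L_n/n)$.

We drop the index $n$ from $d_n,J_n,L_n$, and write
\[
I:=\{1,\dots,L\},\qquad I_j:=\{(j-1)d+1,\dots,jd\},\qquad
a_n:=b_n^\alpha=\tfrac12n\log n.
\]
Note that $L/a_n=o(L/n)$. Put $K_0:=\delta^{-\alpha}$, so that
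$f(r^{-1/\alpha}\ind_A,t)=0$ for all $r\ge K_0$ and all finite $A$.

\subsection{Truncation}
Set
\[
h_n:=\frac L{a_nw_L},\qquad\Pi_n:=\{(s,R)\in\Pi:s\ge h_n\},
\]
and let $\lambda_n$ be the intensity of $\Pi_n$. By \eqref{eq:moments},
\begin{equation}\label{eq:cut}
\proba\big(\mbox{some }(s,R)\in\Pi\setminus\Pi_n\mbox{ has }
R\cap I\ne\emptyset\big)\le h_nw_L=\frac L{a_n}.
\end{equation}
From now on a \emph{pair} is a two-point subset $e=\{p,p'\}$ of $\Pi_n$. We attach
to it
\[
r_e:=a_nss',\qquad T_e:=R\cap R'\cap I.
\]
Outside the event in \eqref{eq:cut}, we have in $\wt\ell_0$
\begin{equation}\label{eq:block}
\frac{\vv X_{d,j}}{b_n}=\sum_er_e^{-1/\alpha}\ind_{T_e\cap I_j},
\quad j=1,\dots,J.
\end{equation}
For $K>0$, define the mean number of partners of a point $p=(s,R)$ by
\[
D_K(p):=\lambda_n\big\{(s',R'):a_nss'\le K,\ R\cap R'\cap I\ne\emptyset\big\}.
\]
The next lemma contains the two computations on which the proof rests.

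\begin{Lem}\label{lem:pairs}
\begin{enumerate}[(i)]
\item For measurable $\phi\ge0$,
\begin{equation}\label{eq:intensity}
\esp\sum_e\phi(r_e,T_e)=\frac1n\int_0^\infty
\pp{\int\phi(r,R\cap R'\cap I)\,d\mu^{\otimes2}}\kappa_n(r)\,dr,
\end{equation}
where $\kappa_n(r):=\log_+(ra_nw_L^2/L^2)/\log n$. For every $r>0$,
\begin{equation}\label{eq:kappa}
\kappa_n(r)\le2+\log_+r\qquad\mbox{and}\qquad\kappa_n(r)\to1-2\rho\beta.
\end{equation}
\item For every $K>0$,
\begin{equation}\label{eq:overlap}
\int D_K^2\,d\lambda_n\le4K^2\frac L{a_n}.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
(i) For measurable $\chi\ge0$, the substitution $r=a_nss'$ gives
\[
\frac12\int_{h_n}^\infty\!\int_{h_n}^\infty\chi(a_nss')\,ds'\,ds
=\frac1{2a_n}\int_0^\infty\chi(r)\log_+\pp{\frac r{a_nh_n^2}}dr
=\frac1n\int_0^\infty\chi(r)\kappa_n(r)\,dr.
\]
With \eqref{eq:mecke}, this proves \eqref{eq:intensity}. The bound in
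\eqref{eq:kappa} follows from $a_n\le n^2$ and $w_L\le L$. The limit follows from
$\log a_n\sim\log n$ and $\log(w_L/L)=-\beta\log L+O(1)$.

(ii) By \eqref{eq:one} and a union bound, $D_K(s,R)\le K|R\cap I|/(a_ns)$. Hence
\eqref{eq:moments} yields
\[
\int D_K^2\,d\lambda_n\le\frac{K^2}{a_n^2}\int_{h_n}^\infty\frac{ds}{s^2}
\int|R\cap I|^2\,d\mu\le\frac{4K^2L^2}{a_n^2h_nw_L}=4K^2\frac L{a_n}.\qedhere
\]
\end{proof}

\subsection{De-aggregation}
Define
\[
g(r,T):=\sum_{j=1}^Jf\big(r^{-1/\alpha}\ind_{T\cap I_j},\,j/J\big),\qquad
W_n:=\sum_eg(r_e,T_e).
\]

\begin{Lem}\label{lem:deagg}
We have $\esp|e^{-Z_n}-e^{-W_n}|=o(L/n)$.
\end{Lem}

\begin{proof}
Fix $K\ge K_0$. Call a pair $e$ \emph{large} if $r_e\le K$ and $T_e\ne\emptyset$,
and say that $e$ \emph{visits} $I_j$ if $T_e\cap I_j\ne\emptyset$. Let $B_n$ be the
union of the following three events:
\begin{enumerate}[(a)]
\item the event in \eqref{eq:cut};
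\item two distinct large pairs have a point in common;
\item two disjoint large pairs visit the same block.
\end{enumerate}
By \eqref{eq:mecke} with $m=3$, the probability of (b) is at most
$\int D_K^2\,d\lambda_n$. By \eqref{eq:one}, \eqref{eq:intensity} and
\eqref{eq:kappa}, the mean number of large pairs visiting a given block is at most
$C_Kd/n$, where $C_K:=\int_0^K(2+\log_+r)\,dr$. So, by \eqref{eq:mecke} with $m=4$,
the probability of (c) is at most $J(C_Kd/n)^2$. Since $d=o(n)$, we obtain from
\eqref{eq:cut} and \eqref{eq:overlap} that
\[
\proba(B_n)\le(1+4K^2)\frac L{a_n}+C_K^2\,\frac dn\cdot\frac Ln=o\pp{\frac Ln}.
\]

Outside $B_n$, each block is visited by at most one large pair. Let $\vv x_j$ be
the part of the sum \eqref{eq:block} that comes from large pairs. It has at most
one nonzero term, and $f$ vanishes at each term of \eqref{eq:block} with $r_e>K$.
Therefore $W_n=\sum_jf(\vv x_j,j/J)$, and
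\[
|Z_n-W_n|\le\Lip(f)\sum_{e:\,r_e>K}r_e^{-1/\alpha}|T_e|
\quad\mbox{outside }B_n.
\]
We have $\int|R\cap R'\cap I|\,d\mu^{\otimes2}=L$ by \eqref{eq:one}. Applying
\eqref{eq:intensity} and \eqref{eq:kappa} once more, we get
\[
\limsup_{n\to\infty}\frac nL\,\esp|e^{-Z_n}-e^{-W_n}|
\le\Lip(f)\int_K^\infty r^{-1/\alpha}(2+\log_+r)\,dr.
\]
The left-hand side does not depend on $K$. The right-hand side tends to zero as
$K\to\infty$, because $\alpha<1$.
\end{proof}

\subsection{Poisson approximation}
The following inequality is of a known type. It is a Laplace-transform version of
the two-moment principle \cite{AGG}, its error term is the one in
\cite[Theorem 3.1]{DST}, and differentiating the Laplace transform is Janson's
method \cite{Janson}. We include the short proof.

\begin{Lem}\label{lem:poisson}
Let $\eta$ be a Poisson process with $\sigma$-finite diffuse intensity $\lambda$.
Let $\gamma(p,p')\ge0$ be bounded, symmetric and measurable, and suppose that
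$D(p):=\lambda\{p':\gamma(p,p')>0\}$ is $\lambda$-integrable. Put
\[
W:=\sum_{\{p,p'\}\subset\eta}\gamma(p,p'),\qquad
\Lambda(z):=\frac12\int(1-e^{-z\gamma})\,d\lambda^{\otimes2}.
\]
Then $0\le\esp e^{-W}-e^{-\Lambda(1)}\le\int D^2\,d\lambda$.
\end{Lem}

\begin{proof}
Since $\esp W=\frac12\int\gamma\,d\lambda^{\otimes2}<\infty$, the functions
$\psi(z):=\esp e^{-zW}$ and $\Lambda(z)$ are continuously differentiable on
$[0,1]$. Adding two points $p,p'$ to $\eta$ increases $W$ by
$\gamma(p,p')+V_p+V_{p'}$, where $V_p:=\sum_{p''\in\eta}\gamma(p,p'')$. Applying
\eqref{eq:mecke} to $-\psi'(z)=\esp(We^{-zW})$, we find
\[
\psi'(z)+\Lambda'(z)\psi(z)=\frac12\int\gamma e^{-z\gamma}\,
\esp\Big[e^{-zW}\big(1-e^{-z(V_p+V_{p'})}\big)\Big]\,d\lambda^{\otimes2}.
\]
As $\proba(V_p>0)\le D(p)$, the expectation lies between $0$ and $D(p)+D(p')$. By
symmetry,
\[
0\le\psi'(z)+\Lambda'(z)\psi(z)\le\int\gamma e^{-z\gamma}D(p)\,d\lambda^{\otimes2}.
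\]
Multiply by $e^{\Lambda(z)-\Lambda(1)}\le1$ and integrate over $z\in[0,1]$. This
gives
\[
0\le\psi(1)-e^{-\Lambda(1)}\le\int(1-e^{-\gamma})D(p)\,d\lambda^{\otimes2}
\le\int D^2\,d\lambda.\qedhere
\]
\end{proof}

Take $\eta=\Pi_n$ and $\gamma(p,p')=g(a_nss',R\cap R'\cap I)$. Then
$\gamma\le J\|f\|_\infty$ and $D\le D_{K_0}$, and $D_{K_0}$ is integrable by
Lemma~\ref{lem:pairs}(i). Thus \eqref{eq:overlap} yields
\begin{equation}\label{eq:poisson}
\big|\esp e^{-W_n}-e^{-\Lambda_n}\big|\le4K_0^2\frac L{a_n}=o\pp{\frac Ln},
\quad\mbox{where}\quad\Lambda_n:=\esp\sum_e\big(1-e^{-g(r_e,T_e)}\big).
\end{equation}

\subsection{Mean approximation}
It remains to evaluate $\Lambda_n$.

\begin{Lem}\label{lem:mean}
If $d\to\infty$, then
\[
\frac nL\Lambda_n=\frac{\vartheta_\rho}J\sum_{j=1}^J
\nu\big(1-e^{-f(\cdot,\,j/J)}\big)+o(1).
\]
If $d=J=1$, the same holds with $\nu_*$ in place of $\vartheta_\rho\nu$.
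\end{Lem}

\begin{proof}
By \eqref{eq:intensity} and \eqref{eq:entrance},
\[
\frac nL\Lambda_n=\int_0^{K_0}\Phi_n(r)\kappa_n(r)\,dr,\quad\mbox{where}\quad
\Phi_n(r):=\frac1L\sum_{k=1}^L\q_{k-1}\,\esp\big(1-e^{-g(r,\,k+\vv\sigma)}\big).
\]
Since $0\le\Phi_n\le1$, \eqref{eq:kappa} and dominated convergence give
\begin{equation}\label{eq:Phi}
\frac nL\Lambda_n=(1-2\rho\beta)\int_0^{K_0}\Phi_n(r)\,dr+o(1).
\end{equation}
If $d=J=1$, then $\rho=0$ and
$\Phi_n(r)=1-\exp(-f(r^{-1/\alpha}\ind_{\{0\}},1))$, which proves the second claim.

Now let $d\to\infty$. If $k\in I_j$ and $\max\vv\sigma\le jd-k$, then
$k+\vv\sigma\subset I_j$, and so $g(r,k+\vv\sigma)=f(r^{-1/\alpha}\vv Q,j/J)$.
Hence, for all $r>0$,
\[
\Bigg|\Phi_n(r)-\frac{\q}J\sum_{j=1}^J
\esp\big(1-e^{-f(r^{-1/\alpha}\vv Q,\,j/J)}\big)\Bigg|
\le\frac1L\sum_{i=0}^{L-1}(\q_i-\q)
+\frac1d\sum_{i=0}^{d-1}\proba(\max\vv\sigma>i).
\]
Both terms on the right are Ces\`aro means of sequences tending to zero, because
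$\q_i\downarrow\q$ and $\vv\sigma$ is finite. Substituting in \eqref{eq:Phi} and
recalling the definition of $\nu$ proves the first claim.
\end{proof}

Proposition~\ref{prop:main} follows from Lemma~\ref{lem:deagg}, \eqref{eq:poisson}
and Lemma~\ref{lem:mean}, since $x\mapsto e^{-x}$ is $1$-Lipschitz on $[0,\infty)$.

\section{Convergence of point processes and of clusters}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $f$ be a test function, and apply Proposition~\ref{prop:main} with $J_n=k_n$.
Then $L_n\sim n$, so $\rho=1$ regardless of the growth rate of $d_n$. Since
$d_n/n\sim1/k_n\to0$, the exponent in \eqref{eq:main} is asymptotically a Riemann
sum of the continuous function $t\mapsto-\theta\nu(1-e^{-f(\cdot,t)})$. Therefore
\[
\esp e^{-\xi_n(f)}\to\exp\pp{-\theta\int_0^1\nu\big(1-e^{-f(\cdot,t)}\big)\,dt}
=\esp e^{-\xi(f)}.
\]
The equality holds because $\xi$ is a Poisson process with intensity
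$\theta\,\nu(d\vv x)\,dt$. The criterion in Appendix~\ref{sec:topo} gives
$\xi_n\Rightarrow\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $H:\wt\ell_0\to[0,1/2]$ be Lipschitz and vanish near $\vv0$. Then
$f(\vv x,t):=-\log(1-H(\vv x))$ is a test function. Proposition~\ref{prop:main}
with $J_n=1$ gives
\[
\esp H\pp{\frac{\vv X_{d_n,1}}{b_n}}
=1-\exp\pp{-\frac{d_n}n\vartheta_\rho\nu(H)}+o\pp{\frac{d_n}n}
=\frac{\vartheta_\rho\nu(H)+o(1)}{k_n}.
\]
By linearity the bound $1/2$ on $H$ can be removed, and \eqref{eq:cluster} follows.
The case $d_n=J_n=1$ of the proposition gives, in the same way,
$n\esp H(X_1/b_n)\to\nu_*(H)$.

Both $\nu$ and $\nu_*$ give mass $x^{-\alpha}$ to $\{\|\vv x\|_\infty>x\}$, and this
mass is continuous in $x$. Approximating the indicator of this set from above and
below by Lipschitz functions of $\|\vv x\|_\infty$, we obtain
\[
k_n\proba\pp{\max_{k=1,\dots,d_n}X_k>b_nx}\to\vartheta_\rho x^{-\alpha}
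\qquad\mbox{and}\qquad n\proba(X_1>b_nx)\to x^{-\alpha}.
\]
As $X_0$ and $X_1$ have the same law, this is \eqref{eq:max}.
\end{proof}

\begin{Rem}
The level $h_n$ balances the two error bounds. For a general level $h$, the bound
in \eqref{eq:cut} is $hw_L$, and the bound in \eqref{eq:overlap} is of order
$L^2/(a_n^2hw_L)$. At $h=h_n$ both are of order $L/(n\log n)$. The factor
$1-2\rho\beta$ is then the limiting length, in the variable $\log s/\log n$, of the
arc of the hyperbola $a_nss'=1$ on which $s,s'\ge h_n$. This arc depends on the
window but not on its division into blocks. That is why the block length appears in
the limit in Theorem~\ref{thm:2} and not in Theorem~\ref{thm:1}.
\end{Rem}

\appendix

\section{Topological conventions}\label{sec:topo}
The distance between two classes in $\wt\ell_0$ is the infimum of
$\|\vv x-\vv y\|_\infty$ over their representatives. With this metric $\wt\ell_0$
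is complete and separable \cite{BPS}. A subset of $S$, or of $S\times[0,1]$, is
called bounded if $\|\vv x\|_\infty$ is bounded away from zero on it. We consider
measures that are finite on bounded sets. Vague$^\#$ convergence means convergence
of the integrals of all bounded continuous functions with bounded support, and
$\Rightarrow$ denotes convergence in distribution for this topology.

We use the following case of \cite[Proposition 4.1]{BP}. Random measures $N_n$ on
$S$, or on $S\times[0,1]$, converge in distribution to $N$ if and only if
$\esp e^{-N_n(f)}\to\esp e^{-N(f)}$ for all nonnegative bounded Lipschitz $f$ with
bounded support. Extended by zero at $\vv x=\vv0$, these are the test functions of
Section~\ref{sec:laplace}. For nonrandom measures, the criterion says that the same
functions determine vague$^\#$ convergence.

\section{Finiteness of the intersection}
In \cite{BKW} the next fact is obtained from Doney's renewal theorem \cite{Doney}.
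It holds under \eqref{eq:F} alone.

\begin{Lem}\label{lem:transient}
We have $\sum_{k\ge0}u(k)^2<\infty$.
\end{Lem}

\begin{proof}
By \eqref{eq:F}, $i^{-1/\beta}\tau_i$ converges in distribution to a $\beta$-stable
law, whose density $\varphi$ is bounded. Let $v$ be the maximal span of $F$.
Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} states that
\[
v^{-1}i^{1/\beta}\,\proba(\tau_i=k)-\varphi(ki^{-1/\beta})\to0
\quad\mbox{as }i\to\infty,
\]
uniformly in $k$ in the lattice of span $v$ that carries $\tau_i$. So
$\sup_k\proba(\tau_i=k)\le Ci^{-1/\beta}$ for some constant $C$ and all $i\ge1$.
Since $u(k)=\sum_{i\ge0}\proba(\tau_i=k)$, Minkowski's inequality gives
\[
\Big(\sum_ku(k)^2\Big)^{1/2}\le\sum_{i\ge0}\Big(\sum_k\proba(\tau_i=k)^2\Big)^{1/2}
\le1+C^{1/2}\sum_{i\ge1}i^{-1/(2\beta)},
\]
which is finite because $\beta<1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon (1989). Two moments suffice
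for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 9--25.

\bibitem{BKW} S.~Bai, R.~Kulik and Y.~Wang (2024). A remarkable example on
clustering of extremes for regularly-varying stochastic processes.
arXiv:2409.17966.

\bibitem{BOW} S.~Bai, T.~Owada and Y.~Wang (2020). A functional non-central limit
theorem for multiple-stable processes with long-range dependence.
\emph{Stochastic Process. Appl.} 130, 5768--5801.

\bibitem{BWtail} S.~Bai and Y.~Wang (2023). Tail processes for stable-regenerative
multiple-stable model. \emph{Bernoulli} 29(4). arXiv:2110.07499.

\bibitem{BWphase} S.~Bai and Y.~Wang (2024). Phase transition for extremes of a
family of stationary multiple-stable processes. \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} 60. arXiv:2110.07497.

\bibitem{BP} B.~Basrak and H.~Planini\'c (2019). A note on vague convergence of
measures. \emph{Statist. Probab. Lett.} 153, 180--186.

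\bibitem{BPS} B.~Basrak, H.~Planini\'c and P.~Soulier (2018). An invariance
principle for sums and record times of regularly varying stationary sequences.
\emph{Probab. Theory Related Fields} 172, 869--914.

\bibitem{BS} B.~Basrak and J.~Segers (2009). Regularly varying multivariate time
series. \emph{Stochastic Process. Appl.} 119, 1055--1080.

\bibitem{DST} L.~Decreusefond, M.~Schulte and C.~Th\"ale (2016). Functional Poisson
approximation in Kantorovich--Rubinstein distance with applications to U-statistics
and stochastic geometry. \emph{Ann. Probab.} 44, 2147--2197.

\bibitem{Doney} R.~A.~Doney (1997). One-sided local large deviation and renewal
theorems in the case of infinite mean. \emph{Probab. Theory Related Fields} 107,
451--465.

\bibitem{IL} I.~A.~Ibragimov and Yu.~V.~Linnik (1971). \emph{Independent and
Stationary Sequences of Random Variables}. Wolters-Noordhoff, Groningen.

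\bibitem{Janson} S.~Janson (1990). Poisson approximation for large deviations.
\emph{Random Structures Algorithms} 1, 221--229.

\bibitem{KS} R.~Kulik and P.~Soulier (2020). \emph{Heavy-Tailed Time Series}.
Springer, New York.

\bibitem{LP} G.~Last and M.~Penrose (2017). \emph{Lectures on the Poisson Process}.
Cambridge University Press, Cambridge.

\bibitem{RS} J.~Rosi\'nski and G.~Samorodnitsky (1996). Classes of mixing stable
processes. \emph{Bernoulli} 2, 365--377.

\bibitem{SS} G.~Samorodnitsky and J.~Szulga (1989). An asymptotic evaluation of the
tail of a multiple symmetric $\alpha$-stable integral. \emph{Ann. Probab.} 17,
1503--1520.

\end{thebibliography}
\end{document}
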